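\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vs}{\underline{s}}
\newcommand{\vu}{\underline{u}}
\newcommand{\vv}{\underline{v}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\vz}{\underline{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Awin}{\cA_{\mathrm{win}}}
\newcommand{\Clist}{C_{\mathrm{list}}}
\newcommand{\Cmax}{\hat{C}_{\mathrm{win}}}
\newcommand{\Cavg}{\bar{C}_{\mathrm{win}}}

\begin{document}
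\title{A Short Proof of the Capacity Theorem for Sliding Window Adversarial Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sliding window constraint on an arbitrarily varying channel (AVC) restricts the type of every run of consecutive inputs, and of consecutive jamming states, of a given length. Dey, Jaggi, Langberg, Sarwate, and Zhang showed that for windows of length between $\omega(\log n)$ and $o(n)$, the unique decoding capacity of a non-symmetrizable AVC equals its windowless list decoding capacity. We give a short, self-contained proof of this theorem and of their extension to unequal windows. The transmitter picks one of $n^2$ random codebooks and names it within a single window of the jammer. The receiver recovers the name by pairwise comparisons, using an additive score that comes from a separating hyperplane. The proof uses no list decoding, hashing, or expurgation, and it quotes no coding theorem for AVCs.
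\end{abstract}

\section{Introduction}

In an arbitrarily varying channel (AVC), a sender (Alice) talks to a receiver (Bob) while a jammer (James) selects the state of the channel at each of $n$ uses. Ordinarily the constraints on Alice and James concern the type of an entire block, so James may spend his whole budget on a small part of it. Dey, Jaggi, Langberg, Sarwate, and Zhang~\cite{DJLSZ25} imposed the constraints on every window of $w_x$ consecutive inputs and every window of $w_s$ consecutive states. We refer to their paper for earlier models with windows, and to the monograph~\cite{DJLSZ24} for background on AVCs.

Without constraints, Ahlswede~\cite{Ahlswede78} showed that if any positive rate is achievable, then shared randomness does not increase the capacity. His elimination technique reduces a randomized code to $n^2$ codebooks, one of which Alice names in a short prefix. Ericson~\cite{Ericson85} identified symmetrizability as an obstacle to positive rates, and Csisz\'ar and Narayan~\cite{CN88b} proved that it is the only one. Under a block constraint James can overwhelm a short prefix, and the capacity can be positive yet below the randomized coding capacity~\cite{CN88b}.

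The main theorem of~\cite{DJLSZ25}, stated below as Theorem~\ref{thm:main}, says that window constraints close this gap. The proof sketched there has three phases. It uses a list decoding theorem~\cite{SG12}, a polynomial hash, a guard window, and the Csisz\'ar--Narayan coding theorem, with an expurgation in each phase. A second theorem weakens the hypothesis when James has the shorter window, and its proof needs a further schedule of interleaved positions.

We prove both theorems in full from Hoeffding's inequality, Fano's inequality, and the counting of types. Three observations make this possible.
\begin{enumerate}
\item A key with $n^2$ values fits into one of James's windows. The state seen by the key then satisfies the constraint exactly, and a union bound over competing keys costs only a polynomial factor.
\item Non-symmetrizability says that a certain compact convex set avoids the origin. Its point nearest the origin is a score under which the true key beats any given word, typical or not, with high probability (Lemma~\ref{lem:score}). This takes the place of the Csisz\'ar--Narayan theorem.
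\item If the input symbols are independent, only the mean type of each window matters. No guard is needed for Theorem~\ref{thm:main}, and a linear interpolation suffices for Theorem~\ref{thm:unequal}.
\end{enumerate}

Several ingredients are borrowed. The prefix and the $n^2$ codebooks are Ahlswede's, and convex separation is also used for positivity in~\cite{Ahlswede78}. The insight that windows protect a short key, the periodic pattern in Section~\ref{sec:unequal}, and the i.i.d.\ jammer in the converse are from~\cite{DJLSZ25}. Decoding by pairwise comparisons and the concentration bound~\eqref{eq:tail} go back to~\cite{CN88b} (see Lemma~A1 there). We follow the formulation of Kosut and Kliewer~\cite[Theorem~1]{KK18}, including their separate treatment of earlier and later competitors. Those two papers compare codewords by searching for a state sequence with a suitable joint type. We are not aware of an earlier use of the additive score of Lemma~\ref{lem:score}.

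\section{Channel Model}

We write $[n]=\{1,\dots,n\}$, $\Delta(\cZ)$ for the distributions on a finite set $\cZ$, and $T_{\vz}$ for the type of a sequence $\vz$. Logarithms are to base $2$. Distances between distributions are in $\ell_1$.

An AVC $\cA=(W,\Gamma,\Lambda)$ consists of a memoryless channel $W(y|x,s)$ on finite alphabets $\cX,\cS,\cY$ and constraint sets $\Gamma\subseteq\Delta(\cX)$ and $\Lambda\subseteq\Delta(\cS)$. Both sets are convex and closed and have nonempty interior (see Remark~\ref{rem:reg}). Interiors are taken in the hyperplane of vectors summing to $1$, so interior points have full support. Recall that mixing a point of a convex set with a positive amount of an interior point gives an interior point.

The windowed AVC $\Awin$ has two more parameters, $w_x=w_x(n)$ and $w_s=w_s(n)$. An input $\vx\in\cX^n$ is \emph{admissible} if any $w_x$ consecutive entries have type in $\Gamma$. A state $\vs\in\cS^n$ is \emph{admissible} if any $w_s$ consecutive entries have type in $\Lambda$.\footnote{The indexing in~\cite{DJLSZ25} omits the last window. Our proofs apply verbatim under either convention.}

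A code has a stochastic encoder, which maps each $m\in[M]$ to a random admissible input, and a decoder $\cY^n\to[M]$. Alice and Bob share no randomness. James knows the code but sees neither Alice's coins nor her input. Let $e(m,\vs)$ be the probability of error for message $m$ and state $\vs$. The maximal and average errors are
\[
\max_{\vs}\max_{m}e(m,\vs)
\quad\text{and}\quad
\max_{\vs}\frac1M\sum_m e(m,\vs),
\]
where $\vs$ ranges over admissible states. By linearity, James gains nothing from a random choice of $\vs$. The corresponding capacities $\Cmax(\Awin)\le\Cavg(\Awin)$ are the suprema of the rates $R$ for which there are codes with $M\ge2^{nR}$ and error tending to $0$.

\noindent\textbf{Relationship to windowless AVCs.}
For $V\in\Delta(\cX\times\cY)$, let $I(V)$ be the mutual information between the two coordinates. Let $I(P,Q)$ be its value at
\begin{equation}\label{eq:V}
V_{P,Q}(x,y)=P(x)\sum_s Q(s)W(y|x,s).
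\end{equation}
The list decoding capacity of $\cA$ is~\cite{SG12,DJLSZ24}
\begin{equation}\label{eq:clist}
\Clist(\cA)=\max_{P\in\Gamma}\min_{Q\in\Lambda}I(P,Q),
\end{equation}
which is also its randomized coding capacity~\cite{CN88a}. As in~\cite{DJLSZ25}, we take \eqref{eq:clist} as the definition of $\Clist$.

\begin{definition}[Symmetrizability~\cite{Ericson85,CN88b}]\label{def:sym}
A distribution $P\in\Delta(\cX)$ is \emph{symmetrizable} if some channel $U(s|x)$ satisfies $\sum_xP(x)U(\cdot|x)\in\Lambda$ and, for all $x,x',y$,
\begin{equation}\label{eq:sym}
\sum_sU(s|x')W(y|x,s)=\sum_sU(s|x)W(y|x',s).
\end{equation}
The AVC $\cA$ is \emph{non-symmetrizable} if some $P\in\Gamma$ is not symmetrizable.
\end{definition}

The pairs $(P,U)$ in this definition form a compact set. Hence the non-symmetrizable distributions form an open subset of $\Delta(\cX)$.

\section{Main Results and Motivating Example}

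The following are Theorems~1 and~2 of~\cite{DJLSZ25}.

\begin{theorem}\label{thm:main}
Suppose that $w_x$ and $w_s$ are both $\omega(\log n)$ and $o(n)$. If $\cA$ is non-symmetrizable, then
\begin{equation}\label{eq:main}
\Cmax(\Awin)=\Cavg(\Awin)=\Clist(\cA).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:reg}
Closedness and nonempty interior are implicit in~\cite{DJLSZ25}, which takes maxima and minima over $\Gamma$ and $\Lambda$ and needs i.i.d.\ inputs and states to be admissible with high probability. (State letters to which no $Q\in\Lambda$ gives mass may be deleted first.) Convexity alone is not enough, as the channel $y=x\oplus s$ shows. If $\Gamma$ is a single point, admissible inputs are periodic and no positive rate is possible. If $\Lambda=\{(\frac34,\frac14)\}$ and $\Gamma=\Delta(\cX)$, there are only $2^{o(n)}$ admissible states, and a greedy code has rate tending to $1$. Finally, let $q<\frac12$ be irrational, $\Gamma=\{P(1)\le q\}$, $\Lambda=\{Q(1)<q\}$, and $w_x=w_s$. Then $\cA$ is non-symmetrizable, yet James can add a codeword of his own and the capacity is $0$.
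\end{remark}

When James has the shorter window, the non-symmetrizable distribution may lie outside $\Gamma$.

\begin{theorem}\label{thm:unequal}
Suppose that $w_x$ and $w_s$ are both $\omega(\log n)$ and $o(n)$, and that $w_s/w_x\to\alpha^*\in[0,1]$. Let $\Gamma'$ be the set of $P_0\in\Delta(\cX)$ such that $\alpha^*P_0+(1-\alpha^*)P_1\in\Gamma$ for some $P_1\in\Delta(\cX)$. If $(W,\Gamma',\Lambda)$ is non-symmetrizable, then \eqref{eq:main} holds.
\end{theorem}

\subsection{Case study: The score for bit flips}

Let $y=x\oplus s$, $\Gamma=\{P(1)\le q\}$, and $\Lambda=\{Q(1)\le p\}$, where $0<p<q<\frac12$. Fix $a\in(p,q)$. Alice spends the first $w_s$ positions on one of $n^2$ key words, each drawn i.i.d.\ $\mathsf{Bernoulli}(a)$. James can flip at most $pw_s$ of these bits. To compare the transmitted bit $x$ with the bit $x'$ of a competing word, Bob uses the score
\[
f(x,x',y)=(x-x')(y-a).
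\]
For either value of $x'$, the mean score is $a(1-a)$ if $s=0$ and at least $-(1-a)^2$ if $s=1$. So against any competitor and any admissible state, the mean score per position is at least
\[
(1-p)a(1-a)-p(1-a)^2=(1-a)(a-p)>0.
\]
The true key therefore wins each comparison except with probability $e^{-\Omega(w_s)}$, which is $o(n^{-2})$. Once Bob knows the key, he knows which codebook fills the remaining positions. We now show that every non-symmetrizable channel has such a score.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use Hoeffding's inequality~\cite{Hoeffding63} in the following form. A sum of $w$ independent variables, each with values in an interval of length $c$, exceeds its mean by $\delta w$ or more with probability at most $e^{-2\delta^2w/c^2}$. The same bound holds for the lower tail.

The first lemma serves for both Alice and James.

\begin{lemma}\label{lem:win}
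Let $\cC\subseteq\Delta(\cZ)$ be convex. Call $\vz\in\cZ^n$ admissible if any $w$ consecutive entries have type in $\cC$.

(a) Any $N$ consecutive entries of an admissible sequence have type within $2w/N$ of $\cC$.

(b) Let $w=\omega(\log n)$, and let $\cC_0$ be a fixed compact subset of the interior of $\cC$. If $\vz$ has independent entries and the mean type of each window lies in $\cC_0$, then $\vz$ is admissible with probability $1-o(1)$.
\end{lemma}

\begin{proof}
(a) Cut the entries into disjoint windows followed by a piece of length between $1$ and $w$, and use convexity.

(b) Choose $\delta>0$ so that $\cC$ contains every distribution that is within $\delta$, in each coordinate, of a point of $\cC_0$. By Hoeffding's inequality and a union bound, the failure probability is at most $2n|\cZ|e^{-2\delta^2w}=o(1)$.
\end{proof}

The second lemma is the only place where \eqref{eq:sym} is used.

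\begin{lemma}\label{lem:score}
Let $P_0$ be non-symmetrizable with full support. There are $\gamma>0$ and $f\colon\cX\times\cX\times\cY\to[-1,1]$ with $f(x,x',y)=-f(x',x,y)$ and the following property. Fix any $w\ge1$, any $\vv'\in\cX^w$, and any $\vs\in\cS^w$ with $T_{\vs}\in\Lambda$. Let $\vv$ be i.i.d.\ $P_0$, and let $\vy$ be the output for input $\vv$ and state $\vs$. Then
\[
\Prb\Big(\sum_{t=1}^wf(v_t,v'_t,y_t)\le0\Big)\le e^{-\gamma^2w/2}.
\]
\end{lemma}

\begin{proof}
For each $J\in\Delta(\cX\times\cS)$ whose $\cS$-marginal lies in $\Lambda$, put
\begin{align*}
\mu_J(x,x',y)&=P_0(x)\sum_sJ(x',s)W(y|x,s),\\
d_J(x,x',y)&=\mu_J(x,x',y)-\mu_J(x',x,y).
\end{align*}
We claim that $d_J\ne0$. If $d_J=0$, summing over $x$ and $y$ gives $\sum_sJ(x',s)=P_0(x')$. So $U(s|x')=J(x',s)/P_0(x')$ is a channel with $\sum_xP_0(x)U(\cdot|x)\in\Lambda$. Dividing $d_J=0$ by $P_0(x)P_0(x')$ gives \eqref{eq:sym}, a contradiction.

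Since $d_J$ is linear in $J$, these vectors form a compact convex set. Let $f\ne0$ be its point of least Euclidean norm, so that $\langle f,d_J\rangle\ge\|f\|_2^2$ for every $J$. Like each $d_J$, the function $f$ is antisymmetric in $(x,x')$ and has values in $[-1,1]$. By antisymmetry,
\[
\langle f,\mu_J\rangle=\tfrac12\langle f,d_J\rangle\ge\gamma,
\qquad\text{where }\gamma=\tfrac12\|f\|_2^2 .
\]
Now let $J$ be the joint type of $(\vv',\vs)$. The terms $f(v_t,v'_t,y_t)$ are independent, and their sum has mean $w\langle f,\mu_J\rangle\ge\gamma w$. Hoeffding's inequality gives the bound.
\end{proof}

\subsection{Theorem~\ref{thm:main}: Achievability}\label{sec:ach}

Fix an interior point of $\Gamma$. By Lemma~\ref{lem:win}(b), an i.i.d.\ word with this law is admissible with high probability, so for large $n$ we can fix an admissible input $\vx^\circ$. In particular rate $0$ is achievable, and we may assume $\Clist(\cA)>0$.

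Fix $0<R<R'<\Clist(\cA)$ and $\varepsilon>0$. By continuity, there is an interior point $P$ of $\Gamma$ with $\min_{Q\in\Lambda}I(P,Q)>R'$. By openness, there is a non-symmetrizable interior point $P_0$ of $\Gamma$. Take $f$ and $\gamma$ from Lemma~\ref{lem:score}, and put
\[
K=n^2,\qquad M=\lceil2^{nR}\rceil,\qquad N=n-w_s .
\]
For all large $n$ we find a code with $M$ messages and maximal error at most $6\varepsilon$.

\noindent\textbf{Encoder.}
For each key $k\in[K]$, draw a \emph{book} $B_k=(\vv_k,\vu_{k,1},\dots,\vu_{k,M})$. The key word $\vv_k\in\cX^{w_s}$ is i.i.d.\ $P_0$, each $\vu_{k,m}\in\cX^N$ is i.i.d.\ $P$, and all words are independent. To send $m$, Alice picks $k$ uniformly at random. She transmits
\[
\vx_{k,m}=(\vv_k,\vu_{k,m})
\]
if this word is admissible, and $\vx^\circ$ otherwise.

\noindent\textbf{Decoder.}
Given the output $\vy$, say that $k$ \emph{beats} $j$ if
\[
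\sum_{t=1}^{w_s}f(v_{k,t},v_{j,t},y_t)>0 .
\]
Since $f$ is antisymmetric, at most one key beats all the others. Let $\vy^*$ be the last $N$ entries of $\vy$, and say that $m$ \emph{passes under} $k$ if the joint type $V$ of $(\vu_{k,m},\vy^*)$ has $I(V)>R'$. This is the usual empirical mutual information test~\cite{CK11}. If a key $k$ beats all the others and exactly one message passes under $k$, Bob outputs that message. Otherwise he outputs $1$.

\noindent\textbf{Error events for one key.}
Fix $m$, an admissible $\vs$, a key $k$, and arbitrary values of all books other than $B_k$. Draw $B_k$ and feed $\vx_{k,m}$, admissible or not, into the channel with state $\vs$. Each of the following events has probability $o(1)$, uniformly in everything just fixed.

\emph{$E_1$: the word $\vx_{k,m}$ is not admissible.} The mean type of each window lies on the segment from $P_0$ to $P$, which is in the interior of $\Gamma$. Apply Lemma~\ref{lem:win}(b).

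\emph{$E_2$: the message $m$ does not pass under $k$.} Let $Q$ be the type of the last $N$ entries of $\vs$. By Lemma~\ref{lem:win}(a), $Q$ is within $2w_s/N=o(1)$ of $\Lambda$. The joint type of $(\vu_{k,m},\vy^*)$ has mean $V_{P,Q}$ from \eqref{eq:V}. By Hoeffding's inequality, it is within $N^{-1/3}$ of this mean in every coordinate with probability $1-o(1)$. As mutual information is uniformly continuous, the test statistic is then at least $\min_{Q'\in\Lambda}I(P,Q')-o(1)$, which exceeds $R'$.

\emph{$E_3$: some $m'\ne m$ passes under $k$.} The word $\vu_{k,m'}$ is independent of $\vy^*$. We use the standard counting bounds for types~\cite[Chapter~2]{CK11}. At most $2^{NH_V(X|Y)}$ words have a given joint type $V$ with $\vy^*$, each has probability at most $2^{-NH_V(X)}$, and there are at most $(N+1)^{|\cX||\cY|}$ joint types. Since $N=n-o(n)$,
\[
\Prb(E_3)\le M(N+1)^{|\cX||\cY|}\,2^{-NR'}=o(1).
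\]

\emph{$E_<$ and $E_>$: the key $k$ fails to beat some $j<k$, respectively some $j>k$.} The first $w_s$ entries of $\vs$ form a window, so their type is in $\Lambda$. By Lemma~\ref{lem:score}, each event has probability at most $n^2e^{-\gamma^2w_s/2}$. This is $o(1)$ because $w_s=\omega(\log n)$.

\noindent\textbf{Fixing the books.}
Keep $m$ and $\vs$ fixed. For each $k$, define the following probabilities over the channel noise alone:
\begin{align*}
a_k&=\Prb(E_1\cup E_2\cup E_3\cup E_<\mid B_1,\dots,B_K),\\
b_k&=\Prb(E_>\mid B_1,\dots,B_K).
\end{align*}
If $\vx_{k,m}$ is not admissible, then $a_k=1$. If it is admissible, Alice sends it when her key is $k$, and Bob is correct unless one of the events occurs. Hence
\begin{equation}\label{eq:err}
e(m,\vs)\le\frac1K\sum_{k=1}^K(a_k+b_k).
\end{equation}

The variable $a_k$ depends only on $B_1,\dots,B_k$. By the bounds above, $\E[a_k\mid B_1,\dots,B_{k-1}]\le\varepsilon$ for large $n$. We expose the books in increasing order and use $2^z\le1+z$ on $[0,1]$ to get
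\[
\E\,2^{a_1+\dots+a_K}\le(1+\varepsilon)^K\le2^{2\varepsilon K}.
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
\Prb(a_1+\dots+a_K\ge3\varepsilon K)\le2^{-\varepsilon K}.
\end{equation}
The variable $b_k$ depends only on $B_k,\dots,B_K$. Exposing the books in decreasing order gives the same bound for $b_1+\dots+b_K$.

By \eqref{eq:err} and a union bound over $m$ and admissible $\vs$, the maximal error exceeds $6\varepsilon$ with probability at most $2M|\cS|^n2^{-\varepsilon n^2}$. This is less than $1$ for large $n$, so a suitable choice of books exists. Since $\varepsilon$ and $R$ were arbitrary, $\Cmax(\Awin)\ge\Clist(\cA)$.

\subsection{Theorem~\ref{thm:main}: Converse}\label{sec:conv}

Take codes with $M\ge2^{nR}$, $R>0$, and average error tending to $0$. Let $\bar P_n$ be the mean type of the input when the message is uniform. By Lemma~\ref{lem:win}(a) and convexity, $\bar P_n$ is within $2w_x/n$ of $\Gamma$. Passing to a subsequence, we may assume that $\bar P_n\to P\in\Gamma$.

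Fix an interior point $Q$ of $\Lambda$ and draw the state i.i.d.\ $Q$. By Lemma~\ref{lem:win}(b), it is admissible with probability $1-o(1)$. So the codes have vanishing average error on the memoryless channel $\sum_sQ(s)W(y|x,s)$. Fano's inequality, data processing, and the concavity of $I(\cdot,Q)$ give
\[
(1-o(1))\,nR\le1+\sum_{t=1}^nI(x_t;y_t)\le1+nI(\bar P_n,Q).
\]
Thus $R\le I(P,Q)$. The interior of $\Lambda$ is dense in $\Lambda$, so $R\le\min_{Q\in\Lambda}I(P,Q)\le\Clist(\cA)$. This proves $\Cavg(\Awin)\le\Clist(\cA)$, and with it Theorem~\ref{thm:main}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:unequal}}\label{sec:unequal}

The converse did not use non-symmetrizability, so only achievability needs proof. Choose $\vx^\circ$, $R$, $R'$, $\varepsilon$, and $P$ as in Section~\ref{sec:ach}. By hypothesis, there are a non-symmetrizable $P_0$ and a distribution $P_1$ with
\[
P_*=\alpha^*P_0+(1-\alpha^*)P_1\in\Gamma .
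\]
Replace each $P_i$ by $(1-\eta)P_i+\eta P$ for a small $\eta>0$. Then $P_0$ is still non-symmetrizable, it has full support, and $P_*$ is an interior point of $\Gamma$.

The key word may now violate $\Gamma$. We offset it with symbols of law $P_1$, repeat this pattern with period $w_x$, and let it fade slowly into $P$. Put $\ell=\lceil\sqrt{nw_x}\,\rceil$, so that $w_x=o(\ell)$ and $\ell=o(n)$. For $t\in[n]$, define
\begin{align*}
F_t&=\begin{cases}P_0&\text{if }(t-1)\bmod w_x<w_s,\\ P_1&\text{otherwise,}\end{cases}\\
\theta_t&=\min\big\{1,\ \max\{0,\,t-w_s\}/\ell\big\},\\
G_t&=(1-\theta_t)F_t+\theta_tP .
\end{align*}
Then $G_t=P_0$ for $t\le w_s$, and $G_t=P$ for $t>w_s+\ell$.

Use the code of Section~\ref{sec:ach} with $N=n-w_s-\ell$ and
\[
\vx_{k,m}=(\vv_k,\vz_k,\vu_{k,m}).
\]
Here $\vz_k\in\cX^\ell$ is one more independent word in the book $B_k$, with independent entries of laws $G_{w_s+1},\dots,G_{w_s+\ell}$. Bob ignores the $\ell$ corresponding outputs. We still have $N=n-o(n)$, and the condition $P_0\in\Gamma$ was used only to bound $\Prb(E_1)$. So this is the only bound to check.

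The entries of $\vx_{k,m}$ are independent with laws $G_1,\dots,G_n$. Consider the window of length $w_x$ that starts at position $i$. On it, $\theta_t$ differs from $\theta_i$ by at most $w_x/\ell$. Also $F_t$ averages to $\beta P_0+(1-\beta)P_1$, where $\beta=\min\{1,w_s/w_x\}\to\alpha^*$. Hence the mean type of the window is
\[
(1-\theta_i)P_*+\theta_iP+o(1),
\]
uniformly in $i$. The segment from $P_*$ to $P$ has a compact neighborhood inside the interior of $\Gamma$, and for large $n$ all these mean types lie in it. Lemma~\ref{lem:win}(b) gives $\Prb(E_1)=o(1)$, which proves Theorem~\ref{thm:unequal}.\hfill$\square$

\end{document}
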